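\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\real}{\mathbb{R}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\frakg}{\mathfrak{g}}
\newcommand{\bnabla}{\blacktriangledown}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\vl}{vl}

\title[Lifted Hamiltonian systems and the product rule]{Lifted Hamiltonian
systems, Lie brackets and the product rule}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{70H05, 53C05, 53C17}
\keywords{Submersions, Ehresmann connections, Hamiltonian systems, Wong's equations}

\begin{document}

\begin{abstract}
An Ehresmann connection on a submersion $\pi:Q\to M$ lets us lift any
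Hamiltonian function from $T^*M$ to $T^*Q$. A theorem of Grong describes the
lifted system by means of the original one, a force given by the curvature,
and a parallel transport equation. We give a short proof of this theorem in
full generality. We write down Hamilton's equations on $T^*Q$ and apply the
product rule once. The resulting identity gives the force when evaluated on
horizontal vector fields, and the parallel transport when evaluated on
vertical ones.
\end{abstract}

\maketitle

\section{Introduction}
The path of a charged particle in a magnetic field can be obtained by
projecting a geodesic from a space with one more dimension. The charge is
then the momentum in the new direction, and the field is the curvature of a
connection. For Yang--Mills fields, the equations of motion are due to
Wong~\cite{Won70}, and their Hamiltonian description on a principal bundle
is found in the work of Montgomery~\cite{Mon84,Mon02}. Particles with zero
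charge follow geodesics of the base, in agreement with the theory of
Riemannian submersions~\cite{Her60}. Grong~\cite[Theorem~2.3]{Gro16} showed
that these facts depend neither on a metric nor on a structure group: they
hold for any Hamiltonian function and any Ehresmann connection on a
submersion $\pi:Q\to M$. He used this to find the equations for optimal
rolling of one Riemannian manifold on another.

Our purpose is to give a simpler proof of Grong's theorem. Locally, the
situation is as follows. Choose coordinates $q=(x,y)$ on $Q$ with
$\pi(x,y)=x$, and let $X_1,\dots,X_n$ be the horizontal lifts of the
coordinate vector fields of $M$. The lift of a Hamiltonian function $H(x,a)$
is
$$\tilde H(q,p)=H\big(x,\,pX_1(q),\dots,pX_n(q)\big).$$
If we differentiate the pairing of $p$ with a vector field $Z$ along a
solution, then the brackets $[X_i,Z]$ appear. For $Z=X_j$, these brackets
are the curvature. For vertical $Z$, they define the parallel transport.
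The theorem amounts to these two substitutions.

The proof in \cite[Section~4.1]{Gro16} rests on four lemmas. They construct
a second Ehresmann connection, on the map $T^*Q\to T^*M$, as a symplectic
complement, compare its horizontal lifts with a symplectic lifting map,
split the symplectic form, and determine the horizontal curves of the new
connection. A later approach writes Hamilton's equations in terms of an
affine connection with torsion; see \cite[Proposition~2.1]{GoGr17} for
quadratic Hamiltonians, \cite[Lemma~2.1]{Gro20} for general ones, and
\cite{GGM19} for an application to submersions. To reach the theorem in that
way, one first expresses the symplectic form through the torsion, and then
builds an affine connection on $Q$ adapted to $\pi$ and computes its torsion
and the covariant derivative of $\tilde H$. The proof below needs no
auxiliary connection and no computation with the symplectic form. We also
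mention \cite{Ngu23}, where Hamiltonian vector fields are lifted to the
horizontal cotangent bundle of an embedded manifold.

The computation we use is of a classical kind, and we claim no novelty for
it. Equations of motion in a moving frame go back to
Poincar\'e~\cite{Poi01} and Hamel~\cite{Ham04}; see \cite{EKMR05} for a
Hamiltonian account. Our identity \eqref{key} is a form of the standard
relation between Lie brackets of vector fields and Poisson brackets of their
momentum functions \cite{AbMa78,AgSa04}, and such functions are a familiar
tool for principal bundles \cite[Chapters~11 and~12]{Mon02}. What we add is
the observation that this one identity gives the whole of Grong's theorem.

Sections~\ref{sec:lift} and~\ref{sec:parallel} contain the definitions,
which are those of \cite{Gro16}. The theorem is stated in
Section~\ref{sec:main} and illustrated in Section~\ref{sec:special}. Its
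proof, which uses no result from the cited works, takes up
Section~\ref{sec:proofs}.

\section{Hamiltonian systems on a submersion}
\subsection{Notation and conventions}
Manifolds, maps and curves are taken to be smooth, and curves are defined on
intervals. The value of a covector $\lambda$ on a vector $v$ is written
$\lambda v$, and $\Ann(\mathcal E)$ is the annihilator of a subbundle
$\mathcal E$ of a tangent bundle. For two covectors $\lambda,\alpha$ at the
same point, $\vl_\lambda\alpha=\frac{d}{ds}(\lambda+s\alpha)|_{s=0}$ is the
\emph{vertical lift}.

Coordinates $x=(x_1,\dots,x_n)$ on $M$, with coordinate vector fields
$\partial_1,\dots,\partial_n$, give canonical coordinates $(x,a)$ on $T^*M$,
where $a_j=\lambda\partial_j$. An \emph{integral curve} of
$H\in C^\infty(T^*M)$ is one of the Hamiltonian vector field $\vec H$, that
is, a solution of
$$\dot x_j=H_{a_j},\qquad \dot a_j=-H_{x_j}.$$
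Here, the subscripts on $H$ denote partial derivatives. We say that
\emph{sufficiently short segments} of a curve have some property if every
time has a neighborhood on which the property holds. For a compact time
interval, Lebesgue's number lemma then gives a uniform length for the
segments.

\subsection{Ehresmann connections and lifts} \label{sec:lift}
Fix a surjective submersion $\pi:Q\to M$ and write $\calV=\ker\pi_*$. Fix
also an \emph{Ehresmann connection}, meaning a subbundle $\calH$ with
$TQ=\calH\oplus\calV$, and let $\pr_\calH$ and $\pr_\calV$ be the
projections to the summands. For $v\in T_{\pi(q)}M$, the \emph{horizontal
lift} $h_qv$ is the vector in $\calH_q$ that projects to $v$. Lifting a
vector field $X$ at every point gives a vector field $hX$ on $Q$. Dually,
define $\pi^2:T^*Q\to T^*M$ by
$$\pi^2(\tilde\lambda)\,v=\tilde\lambda\,h_qv,\qquad
\tilde\lambda\in T^*_qQ,\quad v\in T_{\pi(q)}M.$$
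Since $h_q\pi_*=\pr_\calH$, every $\tilde\lambda\in T_q^*Q$ splits as
\begin{equation}\label{split}
\tilde\lambda=\pi_q^*\lambda+\beta,\qquad
\lambda=\pi^2(\tilde\lambda),\qquad
\beta=\pr_\calV^*\tilde\lambda\in\Ann(\calH).
\end{equation}
The covectors $\tilde\lambda$ and $\beta$ agree on $\calV$. In particular,
$\tilde\lambda\in\Ann(\calV)$ if and only if $\beta=0$.

A curve $\tilde\gamma$ in $Q$ is a \emph{horizontal lift} of
$\gamma=\pi\circ\tilde\gamma$ if
$\dot{\tilde\gamma}=h_{\tilde\gamma}\dot\gamma$. In coordinates $(x,y)$ with
$\pi(x,y)=x$, this is an ordinary differential equation for $y(t)$. As $\pi$
is onto, sufficiently short segments of any curve in $M$ therefore have
horizontal lifts. We do not assume that lifts exist for all time.

\subsection{Parallel transport} \label{sec:parallel}
For a vector field $X$ on $M$ and a section $V$ of $\calV$, put
$$\bnabla_XV=[hX,V].$$
This bracket is $\pi$-related to $[X,0]=0$, so it is vertical. It is
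$C^\infty(M)$-linear in $X$, because $V$ annihilates functions pulled back
from $M$. Its value at $q$ thus depends on $X$ only through the value of $X$
at $\pi(q)$.

The dual operator on sections of $\Ann(\calH)$ is
$\bnabla_X\beta=\pr_\calV^*\calL_{hX}\beta$, with $\calL$ the Lie
derivative. It satisfies $(\bnabla_X\beta)V=hX(\beta V)-\beta\,\bnabla_XV$.
Accordingly, if $\beta(t)$ is a curve in $\Ann(\calH)$ over a horizontal
lift $\tilde\gamma$ of $\gamma$, then
$\bnabla_{\dot\gamma}\beta\in\Ann(\calH)$ is given by
\begin{equation}\label{transport}
(\bnabla_{\dot\gamma}\beta)V=\frac{d}{dt}(\beta V)-\beta\,\bnabla_{\dot\gamma}V,
\end{equation}
where all vector fields are evaluated at $\tilde\gamma(t)$. The right-hand
side is $C^\infty(Q)$-linear in~$V$, since
$\dot{\tilde\gamma}=h_{\tilde\gamma}\dot\gamma$. In a local frame of
$\calV$, the condition $\bnabla_{\dot\gamma}\beta=0$ is a homogeneous linear
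differential equation. A solution is hence determined by its value at one
time, and is called the \emph{parallel transport} of that value. In
particular, a solution that vanishes once vanishes identically.

\subsection{Curvature and the main theorem} \label{sec:main}
The \emph{curvature} of $\calH$ is the $\calV$-valued two-form
$\calR(Z,W)=\pr_\calV[\pr_\calH Z,\pr_\calH W]$ on $Q$. For
$\beta\in T_q^*Q$ and $v\in T_{\pi(q)}M$, we write $\beta\calR(v,\cdot)$ for
the covector $w\mapsto\beta\,\calR(h_qv,h_qw)$ at $\pi(q)$.

The following is \cite[Theorem~2.3]{Gro16}. We state (b) as an equivalence,
because our argument gives both directions at once.

\begin{theorem}[Grong] \label{th:main}
Let $H\in C^\infty(T^*M)$ and $\tilde H=H\circ\pi^2$.
\begin{enumerate}[\rm (a)]
\item An integral curve of $\tilde H$ that meets $\Ann(\calV)$ is contained
in $\Ann(\calV)$. A curve in $T^*M$ is an integral curve of $H$ if and only
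if its sufficiently short segments are images under $\pi^2$ of such integral
curves of $\tilde H$.
\item Let $\tilde\lambda$ be a curve in $T^*Q$ over the curve $\tilde\gamma$
in $Q$, and put
$$\gamma=\pi\circ\tilde\gamma,\qquad \lambda=\pi^2\circ\tilde\lambda,\qquad
\beta=\pr_\calV^*\tilde\lambda.$$
Then $\tilde\lambda$ is an integral curve of $\tilde H$ if and only if
$\tilde\gamma$ is a horizontal lift of $\gamma$ and
\begin{align}
\dot\lambda&=\vec H|_\lambda+\vl_\lambda\beta\calR(\dot\gamma,\cdot),\label{force}\\
\bnabla_{\dot\gamma}\beta&=0.\label{parallel}
\end{align}
In particular, for an integral curve defined on $[0,T]$, the curve $\beta$
in \eqref{force} is the parallel transport of
$\beta_0=\pr_\calV^*\tilde\lambda(0)$.
\end{enumerate}
\end{theorem}

We can think of $\beta$ as a charge, which the curvature converts into a
force. Part~(a) says that a neutral particle stays neutral and follows the
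original system on $M$.

\subsection{Special cases} \label{sec:special}
The next two cases relate the theorem to the classical equations. They play
no role in the proof.

\subsubsection{One-dimensional fibers}
Let $Q=\real^n\times\real$ and let $\calH$ be spanned by the vector fields
$X_i=\partial_{x_i}+A_i(x,y)\partial_y$. With $b=\beta\partial_y$, equations
\eqref{force} and \eqref{parallel} read
$$\dot x_j=H_{a_j},\qquad
\dot a_j=-H_{x_j}+b\sum_i\dot x_i\,(X_iA_j-X_jA_i),\qquad
\dot b=-b\sum_i\dot x_i\,\partial_yA_i.$$
If the $A_i$ do not depend on $y$, then $b$ is constant, and for
$H=\frac12|a|^2$ we get the Lorentz force law with charge $-b$. In general
$b$ varies, but it cannot change sign.

\subsubsection{Principal bundles}
Let $\calH$ be a principal connection with $\frakg$-valued connection form
$\omega$ and curvature form $\Omega=-\omega\circ\calR$. The fundamental
vector fields span $\calV$ and commute with every $hX$. By
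\eqref{transport}, equation \eqref{parallel} then says that
$\beta=c\circ\omega$ for a constant $c\in\frakg^*$, and the force in
\eqref{force} is $-c\,\Omega(h_{\tilde\gamma}\dot\gamma,h_{\tilde\gamma}\,\cdot\,)$.
When $H$ is the kinetic energy of a Riemannian metric, these are Wong's
equations.

\section{Proofs} \label{sec:proofs}
We begin with (b), where we compare Hamilton's equations for $\tilde H$ with
the equations of the theorem. Part (a) will be the case $\beta=0$.

\subsection{Proof of Theorem~\ref{th:main}~(b)} \label{sec:proofb}
The claim is local in time, so we may work in coordinates $q=(x,y)$ with
$\pi(x,y)=x$. Write $\tilde\lambda=(q,p)$ in the canonical coordinates of
$T^*Q$, with $p$ a row vector. Vector fields are then columns of functions,
and $[X,Z]=(DZ)X-(DX)Z$, where $D$ denotes the Jacobian matrix.

Put $X_i=h\partial_i$. By the definition of $\pi^2$, the curve $\lambda$ has
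coordinates $(x,a)$ with $a_i=pX_i$, and
$\tilde H(q,p)=H(x,pX_1,\dots,pX_n)$. By the chain rule, Hamilton's
equations for $\tilde H$ are
\begin{equation}\label{hamilton}
\dot q=\sum_i H_{a_i}X_i,\qquad
\dot p=-\sum_i H_{a_i}\,p\,DX_i-\sum_i H_{x_i}\,dx_i,
\end{equation}
with the derivatives of $H$ evaluated at $\lambda$.

The first equation in \eqref{hamilton} says exactly that $\tilde\gamma$ is
horizontal and that $\dot x_i=H_{a_i}$, which is the $x$-component of
\eqref{force}. Both sides of the claimed equivalence include these
conditions, so we may assume them.

Apply the second equation in \eqref{hamilton} to a vector field $Z$, and add
$p(DZ)\dot q=\sum_i\dot x_i\,p(DZ)X_i$ to both sides. By the product rule,
the result is
\begin{equation}\label{key}
\frac{d}{dt}(pZ)=\sum_i\dot x_i\;p\,[X_i,Z]-\sum_iH_{x_i}\,dx_i(Z).
\end{equation}
The second equation is thus equivalent to \eqref{key} holding for all
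vertical $Z$ and for $Z=X_1,\dots,X_n$, as these span $TQ$. We consider the
two cases, recalling that $p$ and $\beta$ agree on vertical vectors.
\begin{enumerate}[\rm (i)]
\item Let $Z=V$ be vertical. Then $dx_i(V)=0$, and
$\sum_i\dot x_i[X_i,V]=\bnabla_{\dot\gamma}V$ is vertical. So \eqref{key}
reads
$$\frac{d}{dt}(\beta V)=\beta\,\bnabla_{\dot\gamma}V.$$
By \eqref{transport}, this holds for all $V$ if and only if \eqref{parallel}
holds.
\item Let $Z=X_j$. Then $dx_i(X_j)=\delta_{ij}$. The bracket $[X_i,X_j]$ is
$\pi$-related to $[\partial_i,\partial_j]=0$, so it is vertical and equals
$\calR(X_i,X_j)$. So \eqref{key} reads
$$\dot a_j=\beta\calR(\dot\gamma,\partial_j)-H_{x_j},$$
which is the $a_j$-component of \eqref{force}. \qed
\end{enumerate}

\subsection{Proof of Theorem~\ref{th:main}~(a)}
If an integral curve $\tilde\lambda$ of $\tilde H$ meets $\Ann(\calV)$, then
$\beta$ vanishes at one time, and hence at all times by \eqref{parallel}. So
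$\tilde\lambda$ stays in $\Ann(\calV)$, and \eqref{force} becomes
$\dot\lambda=\vec H|_\lambda$. Any curve that is locally the image of such
curves is therefore an integral curve of $H$.

Conversely, let $\lambda$ be an integral curve of $H$ over $\gamma$. On a
sufficiently short segment, choose a horizontal lift $\tilde\gamma$ of
$\gamma$ and put $\tilde\lambda=\pi^*_{\tilde\gamma}\lambda$. This curve
lies in $\Ann(\calV)$, has $\pi^2\circ\tilde\lambda=\lambda$, and satisfies
\eqref{force} and \eqref{parallel} with $\beta=0$. By (b), it is an integral
curve of $\tilde H$. \qed

\begin{remark}
The proof gives two further facts.
\begin{enumerate}[\rm (a)]
\item By \eqref{split}, every curve in $\Ann(\calV)$ over $\lambda$ has the
form $\pi^*_{\tilde\gamma}\lambda$. A segment of an integral curve of $H$
therefore lifts to an integral curve of $\tilde H$ in $\Ann(\calV)$ exactly
when the corresponding segment of $\gamma$ has a horizontal lift.
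\item The argument in Section~\ref{sec:proofb} is carried out at one time
$t$, and uses only the first derivatives of $H$ and of $\tilde\lambda$.
Theorem~\ref{th:main}~(b) thus also holds for a time-dependent family
$H_t\in C^\infty(T^*M)$ and absolutely continuous curves, with all equations
understood for almost every $t$. This is the form in which Hamiltonian
systems arise from the Pontryagin maximum principle.
\end{enumerate}
\end{remark}

\end{document}
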